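\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\ep}{\epsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Effective length-projection bounds via horoball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Viaggi's effective bound for the length of $\partial Y$, in a hyperbolic 3-manifold diffeomorphic to $S\times\mb{R}$, in terms of the projection of the end invariants to a non-annular subsurface $Y$. The two central estimates come from choosing the smallest horoball in a chain and from counting large horoballs in a cusp diagram. The exponents $345$ and $248$ of $|\chi(Y)|$ in the original bounds both drop to $5$.
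\end{abstract}

\maketitle

\section{Introduction}

This article is about short geodesics in a hyperbolic 3-manifold $Q$ diffeomorphic to $S\times\mb{R}$, where $S$ is a closed orientable surface of genus at least 2, and about how to detect them from the end invariants $\nu^-,\nu^+$ of $Q$.

Minsky \cite{M00} showed that the boundary of a subsurface $Y\subset S$ is short in $Q$ whenever $\nu^-,\nu^+$ have distant projections to the curve graph of $Y$. This fact is one of the ingredients of the Ending Lamination Theorem \cite{M10,BCM}. Its proof uses compactness and gives no values for the constants. Following effective results of Futer and Schleimer \cite{FS}, Aougab, Patel, and Taylor \cite{APT}, and Futer, Purcell, and Schleimer \cite{FPS}, Viaggi \cite{V} obtained an explicit version for non-annular $Y$. We give a simpler proof of his theorem, in the following stronger form. Here $\gamma_Y$ is the multicurve with one component for each isotopy class in $\partial Y$.

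\medskip

\begin{thmA}
\label{thm:main}
Set $a=10^{15}$, $b=2000$, $c=10^6$. Let $S$ be a closed orientable surface of genus at least 2, and let $Q$ be a hyperbolic 3-manifold diffeomorphic to $S\times\mb{R}$ with end invariants $\nu^-,\nu^+$. Let $Y\subset S$ be a proper essential connected non-annular subsurface which meets both $\nu^-$ and $\nu^+$ and has no boundary component that is parabolic in $Q$. If
\[
d_Y(\nu^-,\nu^+)\ge a|\chi(Y)|^{5}+b\log|\chi(S)|,
\]
then $\gamma_Y\times\{0\}$ is isotopic to a geodesic link in $Q$, and
\[
\ell_Q(\partial Y)\le\frac{c|\chi(Y)|^{5}}{d_Y(\nu^-,\nu^+)-b\log|\chi(S)|}.
\]
\end{thmA}

\medskip

Theorem 1 of \cite{V} is this statement with exponents $345$ and $248$ and with larger $a,b,c$, so it is an immediate consequence.

\subsection*{On the proof}
We keep the outer frame of \cite{V}, which goes back to Feller, Sisto, and Viaggi \cite{FSV}: drill out $\gamma_Y\times\{0\}$, show that the meridians are long in the drilled manifold $M$, and fill it back. As in \cite{V}, this relies on the realization and uniqueness of hyperbolic structures with given end invariants and on the filling theorem of \cite{FPS}. These theorems say nothing about the lengths of the meridians. Estimating them is the real work, and we do it differently, using no result of \cite{V}. There are two steps.

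First, a curve of moderate length that crosses $Y$ contains an arc of $Y$ of moderate length (Theorem \ref{thm:eff}). The corresponding result in \cite[Section 5]{V}, an effective form of Thurston's efficiency of pleated surfaces, is proved by an area count on an ideal pleated annulus, together with a topological no-shortcuts lemma and a closing lemma. We instead look at the chain of horoballs that the curve determines and pick the smallest one, in the spirit of the farthest-point arguments of small cancellation theory. The geodesics leaving this horoball all head in the same direction, and a pigeonhole argument shows that they cannot stay together for long. That argument (Lemma \ref{lem:overlap}) is a compressed form of the analysis of fellow-traveling leaves in \cite{V}.

Second, two arcs of moderate length that are far apart in $Y$ force the cusps of $M$ to have large area (Theorem \ref{thm:area}). In \cite[Sections 6 and 7]{V} the meridians are estimated by passing to the cover associated with $Y$, bounding the width of its convex core, and lifting slopes to it. We count horoballs directly in a cusp diagram of $M$. The idea of sweeping out by surfaces and packing the shadows of their short arcs is due to Futer and Schleimer \cite{FS}, who treat fibered and quasi-Fuchsian manifolds. We build the sweepout from the Ptolemy inequality. For related uses of trace identities and of Fuchsian structures with prescribed $\lambda$-lengths, see Bowditch \cite{Bow} and Yang \cite{Yang}.

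\subsection*{Organization of the article}
Sections \ref{sec:2} and \ref{sec:3} collect the background on surfaces and 3-manifolds. The two steps above occupy Sections \ref{sec:eff} and \ref{sec:area}, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Curve graphs and hyperbolic surfaces}
\label{sec:2}

Throughout, $S$ and $Y$ are as in Theorem \ref{thm:main}. We may assume that $Y$ is not a pair of pants, whose curve graph is empty. We identify ${\rm int}(Y)$ with a component of $S-\gamma_Y$, and its punctures with the components of $\partial Y$. We write
\[
\chi_S=|\chi(S)|,\qquad \chi_Y=|\chi(Y)|,\qquad K=2\pi\chi_Y.
\]
Note that $\chi_S\ge\max\{2,\chi_Y\}$ and that $\partial Y$ has at most $2\chi_Y$ components.

\subsection{Subsurface projections}
Curves are simple, closed, essential and non-peripheral. Arcs are simple and essential and join punctures. Both are taken up to isotopy. The curve graph $\mc{C}(Y)$, which is the Farey graph for one-holed tori and four-holed spheres, satisfies Hempel's inequality (\cite[Lemma 2.1]{Hem}, \cite[Lemma 1.21]{Sch})
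\begin{equation}
\label{eq:hempel}
d_{\mc{C}(Y)}(\beta,\beta')\le 2+2\log_2\max\{1,i(\beta,\beta')\}.
\end{equation}

\begin{dfn}[Subsurface Projection]
For an arc $\eta$ of $Y$, let $\pi_Y(\eta)$ be the nonempty set of non-peripheral boundary curves of a regular neighborhood of $\eta\cup\partial Y$. For a curve or lamination $\nu\subset S$, let $\pi_Y(\nu)$ consist of the projections of the arcs of $\nu\cap Y$ and of the closed leaves of $\nu$ that are curves of $Y$. Set $d_Y(x,y)={\rm diam}_{\mc{C}(Y)}(\pi_Y(x)\cup\pi_Y(y))$.
\end{dfn}

The function $d_Y$ obeys the triangle inequality. If $x$ and $y$ do not cross, then any two curves in their projections meet at most four times, so $d_Y(x,y)\le 6$.

\subsection{Lambda lengths}
Let $B,B'$ be horoballs of $\mb{H}^2$ or $\mb{H}^3$ with distinct centers, at signed distance $\delta$. Their {\em $\lambda$-length} is $\lambda(B,B')=e^{\delta/2}$. We use the upper half-space model, with height coordinate $t$. If the centers are $z,z'$ and the Euclidean diameters are $d,d'$, then
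\begin{equation}
\label{eq:lambda}
\lambda(B,B')=\frac{|z-z'|}{\sqrt{dd'}},\qquad\lambda(\{t\ge1\},B')=\frac{1}{\sqrt{d'}}.
\end{equation}
Hence four horoballs with distinct centers satisfy the Ptolemy inequality
\begin{equation}
\label{eq:ptolemy}
\lambda_{13}\lambda_{24}\le\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23},
\end{equation}
with equality in $\mb{H}^2$ when the geodesics $13$ and $24$ cross. It also follows from \eqref{eq:lambda} that, if a parabolic $g$ translates the horosphere $\partial B$ by $h$, then
\begin{equation}
\label{eq:horocycle}
\lambda(B',gB')=h\,\lambda(B,B')^2.
\end{equation}
The horoball $B$ for which $h=1$ is the {\em unit horoball} of $g$. It is the set of points that $g$ moves by at most $2\,{\rm arcsinh}(1/2)$.

\begin{dfn}[Decorated Structure]
A {\em decorated structure} $X$ on $Y$ is a marked complete finite area hyperbolic metric on ${\rm int}(Y)$ with a horocycle, not necessarily embedded, at each puncture. It assigns a $\lambda$-length $\lambda_X(p,q)$ to each pair of distinct {\em ideal points} (lifts of punctures to the universal cover), and hence to each arc.
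\end{dfn}

\begin{thm}[{Penner \cite[Theorem 3.1 and Proposition 7.1]{Pen}}]
\label{thm:penner}
The $\lambda$-lengths of the edges of an ideal triangulation give a homeomorphism from the space of decorated structures onto a positive orthant. Any two ideal triangulations are related by a finite sequence of flips.
\end{thm}

\subsection{Shortest arcs}
Let $X$ be a complete hyperbolic surface of area at most $K$ with a distinguished puncture $\theta$. Enlarge the cusp neighborhood of $\theta$ until it touches itself. Each point of self-tangency determines an arc from $\theta$ to $\theta$, made of two rays running straight into the cusp. These arcs are simple and pairwise disjoint, and they are exactly the geodesics from $\theta$ to $\theta$ of least $\lambda$-length. We call them the {\em shortest arcs} of $X$.

The boundary length of a cusp neighborhood equals its area, so it is at most $K$. Thus, if we decorate $\theta$ with the horocycle of length $h$, every shortest arc $\xi$ has
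\begin{equation}
\label{eq:shortest}
\lambda_X(\xi)\le K/h.
\end{equation}

\begin{lem}
\label{lem:collar}
Let $X$ be a complete finite area hyperbolic metric on ${\rm int}(Y)$, let $\xi$ be a shortest arc, and let $\beta$ be a curve of length at most $\ell$, where $\ell\ge1$. Then
\[
d_Y(\xi,\beta)\le\Delta(\ell):=2+2\log_2(3\chi_Y\ell).
\]
\end{lem}

\begin{proof}
Take $h=1$. A curve $\delta\in\pi_Y(\xi)$ is homotopic to the union of a segment of $\xi$ and a segment of the horocycle, so $\ell_X(\delta)\le2\log K+1$ by \eqref{eq:shortest}. By the Collar Lemma, each crossing of $\delta$ costs $\beta$ a length of at least $2\log\coth(\ell_X(\delta)/4)\ge4e^{-\ell_X(\delta)/2}$. Hence $i(\delta,\beta)\le\sqrt{e}K\ell/4\le3\chi_Y\ell$, and \eqref{eq:hempel} applies.
\end{proof}

\section{Geometry and topology of 3-manifolds}
\label{sec:3}

\subsection{Kleinian groups and pleated surfaces}
We use three standard facts about a discrete torsion-free subgroup of ${\rm PSL}_2(\mb{C})$.
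\begin{itemize}
\item The centralizer of a nontrivial element is maximal abelian and is its own normalizer. Distinct maximal abelian subgroups intersect trivially. In a surface group they are cyclic.
\item Two elements that move some point by at most $1/10$ commute (the Margulis Lemma, with Meyerhoff's constant \cite{Mey}).
\item The unit horoballs of two parabolic elements with distinct fixed points have disjoint interiors (Shimizu's Lemma, see \cite[II.C.5]{Mas}).
\end{itemize}

Let $W$ be a punctured surface with $\chi(W)<0$, and let $\rho:\pi_1(W)\to{\rm PSL}_2(\mb{C})$ be discrete and faithful with parabolic peripheral elements. To an ideal point $p$ we attach the unit horoball $B_p\subset\mb{H}^3$ of a generator of its stabilizer. Distinct ideal points give distinct centers. We set $\lambda(p,q)=\lambda(B_p,B_q)\ge1$, and this defines $\lambda(\eta)$ for every arc $\eta$ of $W$.

\begin{pro}[{Thurston, see \cite[Section I.5.3]{CEG}}]
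\label{pro:pleated}
Let $\beta$ be an arc of $W$, or a curve with loxodromic holonomy. There are a complete finite area hyperbolic metric $X$ on $W$ and a $\rho$-equivariant 1-Lipschitz map $f:\tilde X\to\mb{H}^3$, called a {\em pleated map realizing $\beta$}, that sends each lift of $\beta$ isometrically onto the geodesic with the corresponding endpoints.
\end{pro}

Such a map does not increase displacements, so it sends unit horoballs into unit horoballs. If $|\chi(W)|\le\chi_Y$, then \eqref{eq:shortest} with $h=1$ gives
\begin{equation}
\label{eq:pleated}
\lambda(\xi)\le K\quad\text{for every shortest arc $\xi$ of $X$.}
\end{equation}

\subsection{End invariants}
See \cite[Section 2]{M10} for the definitions. Let $(N,P)$ be a pared 3-manifold with $\partial N-P$ incompressible, and consider a hyperbolic structure on ${\rm int}(N)$ with parabolic locus $P$. Each component $W$ of $\partial N-P$ carries an end invariant, of one of two kinds.
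\begin{enumerate}
\item[(E1)] A finite area hyperbolic metric $\sigma$. In this case each curve $\beta\subset W$ has length at most $2\ell_\sigma(\beta)$ in the 3-manifold (Bers \cite{Bers}).
\item[(E2)] A minimal filling lamination $\omega$. In this case there are curves of $W$, of length at most $2\pi|\chi(W)|$ in the 3-manifold, whose Hausdorff limit contains $\omega$ (Thurston and Bonahon, see \cite{Bon} and \cite[Theorem 2.2]{M10}; one takes Bers curves \cite{Par} on pleated surfaces exiting the end).
\end{enumerate}

\begin{thm}[Realization {\cite{Oh}, \cite[Theorem 1.3]{NS}}; uniqueness \cite{M10,BCM}]
\label{thm:ends}
A hyperbolic structure as above is determined by its end invariants, up to an isometry homotopic to the identity. If $N$ is not an interval bundle, then every choice of metrics and minimal filling laminations on the components of $\partial N-P$ is realized.
\end{thm}

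For $Q$, the invariant $\nu^\pm$ consists of the parabolic annuli $P^\pm\subset S\times\{\pm1\}$ and the invariants of their complementary components. As in \cite{V}, to define $\pi_Y(\nu^\pm)$ we turn $\nu^\pm$ into a lamination. Each annulus is replaced by its core, and each metric $(W,\sigma)$ by a pants decomposition with curves of length at most $2\pi|\chi(W)|$. Everything below holds for any such choice.

\subsection{The drilled manifold}
Let $V$ be an open tubular neighborhood of $\gamma_Y\times\{0\}$, and set $N=S\times[-1,1]-V$ and $P=\partial V\cup P^-\cup P^+$.

\begin{lem}
\label{lem:drilled}
There is a hyperbolic structure $M$ on ${\rm int}(N)$ with parabolic locus $P$ and end invariants $\nu^-,\nu^+$.
\end{lem}

\begin{proof}
The manifold $N$ is not an interval bundle, and $\partial N-P$ is incompressible. By Theorem \ref{thm:ends} it suffices to check that $(N,P)$ is pared.

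In a suitable Fuchsian structure, $\gamma_Y\times\{0\}$ is a geodesic link as short as we like, so its complement has some hyperbolic structure \cite[Theorem 1.2]{FPS}. Hence $N$ is irreducible, $\pi_1(N)$ is Kleinian, and its maximal non-cyclic abelian subgroups are those of the tori $\partial V$. Under $\pi_1(N)\to\pi_1(S)$, the groups of the components of $P$ map onto pairwise non-conjugate maximal cyclic subgroups, because no component of $\partial Y$ is parabolic in $Q$. So these groups are maximal abelian and pairwise non-conjugate in $\pi_1(N)$. They therefore form a malnormal collection. As $N$ is aspherical, every $\pi_1$-injective annulus with boundary in $P$ is homotopic into $P$.
\end{proof}

The surfaces $S\times\{\pm1\}$ give two discrete faithful representations $\rho^\pm$ of $\pi_1(S)$ into $\pi_1(M)<{\rm PSL}_2(\mb{C})$. For both, every component of $\gamma_Y$ is parabolic. With a basepoint in $Y$ they agree on $\pi_1(Y)$, so they assign the same $\lambda$-lengths to the arcs of $Y$.

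\begin{dfn}[Cusp Area]
\label{dfn:area}
Let $\gamma$ be a component of $\gamma_Y$. Conjugate $\pi_1(M)$ so that the group $\Gamma_\infty$ of the cusp at $\gamma$ is generated by $z\mapsto z+1$, representing a level copy of $\gamma$, and $z\mapsto z+\mu_\gamma$, representing the meridian. The {\em cusp area} is $A_\gamma={\rm Area}(\mb{C}/\Gamma_\infty)=|{\rm Im}\,\mu_\gamma|$.
\end{dfn}

\section{Effective efficiency}
\label{sec:eff}

The goal of this section is the following counterpart of \cite[Theorem 5.1]{V}.

\begin{thm}
\label{thm:eff}
Let $\rho:\pi_1(S)\to{\rm PSL}_2(\mb{C})$ be discrete and faithful, with every component of $\gamma_Y$ parabolic. Let $\alpha\subset S$ be a curve that crosses $\gamma_Y$ and has translation length at most $L$. Then some arc $\eta$ of $\alpha\cap Y$ satisfies
\[
\log\lambda(\eta)\le2L+2\cdot10^{33}\chi_S^{18}.
\]
\end{thm}

We identify $G=\pi_1(S)$ with its image. Each lift $e\subset\tilde S$ of a component of $\gamma_Y$ has a maximal cyclic stabilizer $G_e$. Let $B_e$ be the unit horoball of its generator. Distinct lifts give distinct centers.

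The lifts cut $\tilde S$ into {\em regions} $R$, with stabilizers $G_R$. If $e$ separates $R$ from $R'$, then
\begin{equation}
\label{eq:tree}
G_R\cap G_{R'}\subset G_e,
\end{equation}
since an element fixing two vertices of the dual tree fixes the segment between them. A {\em sheet over $R$} is the image in $\mb{H}^3$ of a pleated map for $G_R$. We fix the constants
\[
\ep=10^{-8}\chi_S^{-4},\qquad T=4\chi_S^2/\ep^4=4\cdot10^{32}\chi_S^{18}.
\]

\subsection{Overlaps of sheets}
We start with a consequence of the Margulis Lemma.

\begin{lem}
\label{lem:commute}
Suppose that $g,h\in G$ and $x\in\mb{H}^3$ satisfy $d(x,hx)\le8\ep$ and $d(x,gx)\le2\log(3\chi_S)+2\ep$. Then $g$ and $h$ commute.
\end{lem}

\begin{proof}
Assume $h\ne1$ and put $m=10^6\chi_S^4$, so that $8\ep m<1/10$. The balls of radius $1/20$ about the points $h^kgx$, for $0\le k\le m$, lie within $r=2\log(3\chi_S)+1/2$ of $x$. Each has volume at least $\pi/6000$, while a ball of radius $r$ has volume less than $\pi e^{2r}/2<111\pi\chi_S^4$. So two of them meet. Thus some $h^k$ with $k\ge1$ moves $gx$ by at most $1/10$. So does $ghg^{-1}$, and hence these two elements commute. Therefore $g$ normalizes the centralizer of $h$, and so belongs to it.
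\end{proof}

\begin{lem}
\label{lem:overlap}
Let $\Pi,\Pi'$ be sheets over regions $R,R'$ that are separated by $e$. Consider a geodesic ray leaving $B_e$ orthogonally. No segment of length $T$ of this ray lies within $\ep$ of both $\Pi$ and $\Pi'$.
\end{lem}

\begin{proof}
Suppose there is such a segment. Let $f:\tilde X\to\Pi$ and $f':\tilde X'\to\Pi'$ be the pleated maps. Both $X$ and $X'$ have area at most $2\pi\chi_S$.

{\bf The segment is thick}. We claim that no nontrivial $h\in G$ moves a point $x$ of the segment by at most $8\ep$. A hyperbolic disk of radius $\log(3\chi_S)$ has area greater than $2\pi\chi_S$. So every point of $X$ or $X'$ lies on an essential loop of length at most $2\log(3\chi_S)$. This gives nontrivial $g\in G_R$ and $g'\in G_{R'}$ that move $x$ by at most $2\log(3\chi_S)+2\ep$. If $h$ existed, then by Lemma \ref{lem:commute} both would lie in its cyclic centralizer, and they would have a common nontrivial power. By \eqref{eq:tree} this power is in $G_e$, so $h\in G_e$. But $x$ is not interior to $B_e$, so $h$ moves it by at least $2\,{\rm arcsinh}(1/2)>8\ep$. This proves the claim.

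{\bf Pigeonhole}. Take points $x_0,\dots,x_T$ at unit spacing on the segment. Choose $y_k\in\tilde X$ and $y_k'\in\tilde X'$ whose images are within $\ep$ of $x_k$. By the claim, the open $\ep$-disks about $y_k$ and $y'_k$ embed in $X$ and $X'$. Their product has volume at least $(\pi\ep^2)^2$, while $X\times X'$ has volume at most $(2\pi\chi_S)^2=T(\pi\ep^2)^2$. So two of the $T+1$ products meet. That is, there are $k\neq l$, $g\in G_R$ and $g'\in G_{R'}$ with $d(gy_k,y_l)<2\ep$ and $d(g'y'_k,y'_l)<2\ep$. Then
\[
d(gx_k,x_l)<4\ep,\qquad d(g'x_k,x_l)<4\ep.
\]
By the claim $g^{-1}g'=1$, so $g\in G_e$ by \eqref{eq:tree}. Hence $g$ preserves the distance to $B_e$. This is absurd, because the distances from $x_k$ and $x_l$ to $B_e$ differ by at least 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}
Put $\alpha$ in minimal position with $\gamma_Y$, and let $n=i(\alpha,\gamma_Y)$. A lift of $\alpha$ crosses a sequence of distinct lifts $e_i$, $i\in\mb{Z}$, and its deck transformation, also denoted by $\alpha$, sends $e_i$ to $e_{i+n}$. Let $R_i$ be the region between $e_i$ and $e_{i+1}$. Of any two consecutive regions, at least one lies over $Y$.

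{\bf The smallest horoball}. Place a fixed point of $\alpha$ at $\infty$. Then $\alpha$ acts on $\mb{C}$ as a similarity of ratio $\kappa\in[e^{-L},e^L]$. As $\alpha$ fixes the center of no $B_{e_i}$, each $B_{e_i}$ has a center $z_i\in\mb{C}$ and a Euclidean diameter $d_i$, and $d_{i+n}=\kappa d_i$. The sequence $d_i\kappa^{-i/n}$ is periodic. Shift the indices so that it is smallest at $i=0$, and normalize so that $z_0=0$ and $d_0=1$. Then
\begin{equation}
\label{eq:diam}
d_i\ge e^{-2L}\quad\text{for }|i|\le2.
\end{equation}
Reversing the order of the $e_i$ if necessary, we may assume that $R_0$ lies over $Y$.

Let $\sigma_i$ be the geodesic from $z_i$ to $z_{i+1}$. It corresponds to an arc of $\alpha-\gamma_Y$, so it lies in a sheet over $R_i$ by Proposition \ref{pro:pleated}.

{\bf Fellow traveling}. Put $E=16e^T/\ep^2$. For $s\ge1$, say that a geodesic is {\em $s$-steep} if its endpoints $z,w\in\mb{C}$ can be ordered so that $|z|\le s$ and $|w|\ge Es$. The distance $d$ from the point $(0,t)$ to such a geodesic satisfies
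\[
\sinh d=\frac{|t^2+z\bar w|}{t|z-w|}\le\frac{2t}{Es}+\frac{2s}{t}.
\]
This is at most $\ep$ for $4s/\ep\le t\le\ep Es/4$. These points $(0,t)$ form a segment of length $T$ on the vertical ray leaving $B_{e_0}$. By Lemma \ref{lem:overlap}, for $j<0$ the geodesics $\sigma_0$ and $\sigma_j$ cannot both be $s$-steep.

{\bf Choice of the arc}. If $|z_1|<E^2$, put $i=0$. Otherwise $\sigma_0$ is both $1$-steep and $E$-steep. Then $\sigma_{-1}$ is not $1$-steep, so $|z_{-1}|<E$. Next, $\sigma_{-2}$ is not $E$-steep, so $|z_{-2}|<E^2$. In this case choose $i\in\{-1,-2\}$ such that $R_i$ lies over $Y$.

Either way, $R_i$ lies over $Y$ and $|z_i-z_{i+1}|\le2E^2$. By \eqref{eq:lambda} and \eqref{eq:diam}, the corresponding arc $\eta$ of $\alpha\cap Y$ has
\[
\log\lambda(\eta)\le2L+\log(2E^2)\le2L+3T.
\]
This proves Theorem \ref{thm:eff}. \qed

\section{Effective cusp area}
\label{sec:area}

We return to the drilled manifold $M$ and prove the second estimate. Recall the function $\Delta$ of Lemma \ref{lem:collar}.

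\begin{thm}
\label{thm:area}
Let $\eta^-,\eta^+$ be arcs of $Y$ with $\log\lambda(\eta^\pm)\le\Lambda$. Then, for every component $\gamma$ of $\gamma_Y$,
\[
d_Y(\eta^-,\eta^+)\le12000\,\chi_Y^4A_\gamma+2\Delta(4\Lambda+K).
\]
\end{thm}

Fix a component $\theta$ of $\partial Y$ parallel to $\gamma$. All shortest arcs in this section are taken at $\theta$. Call an arc $\xi$ from $\theta$ to $\theta$ {\em small} if $\lambda(\xi)\le K$.

\subsection{Counting small arcs}

\begin{lem}
\label{lem:count}
There are at most $2000\,\chi_Y^4A_\gamma$ small arcs.
\end{lem}

\begin{proof}
Normalize as in Definition \ref{dfn:area}, with $\theta$ acting as $z\mapsto z+1$. Its unit horoball is $B=\{t\ge1\}$. An oriented arc from $\theta$ to $\theta$ is determined by a nontrivial double coset $\langle\theta\rangle g\langle\theta\rangle$ in $\pi_1(Y)$, and its $\lambda$-length is $\lambda(B,gB)$. The map $\pi_1(M)\to\pi_1(S)$ is injective on $\pi_1(Y)$ and sends $\Gamma_\infty$ onto $\langle\theta\rangle$. So distinct arcs give distinct double cosets $\Gamma_\infty g\Gamma_\infty$, that is, distinct points $g(\infty)$ of $\mb{C}/\Gamma_\infty$.

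For a small arc, $gB$ and its $\Gamma_\infty$-translates have diameter at least $K^{-2}$ by \eqref{eq:lambda}. All these horoballs have disjoint interiors, so their centers are at least $K^{-2}$ apart. Each small arc therefore contributes an open disk of radius $K^{-2}/2$ to a packing of $\mb{C}/\Gamma_\infty$. There are at most $4K^4A_\gamma/\pi=64\pi^3\chi_Y^4A_\gamma$ such disks.
\end{proof}

\subsection{Sweepouts}
For an ideal triangulation $\mc{T}$ of $Y$, let $X_{\mc{T}}$ be the decorated structure with $\lambda_X=\lambda$ on the edges of $\mc{T}$. Say that a decorated structure $X$ is {\em dominating} if $\lambda_X(p,q)\ge\lambda(p,q)$ for all pairs of ideal points, and the horocycle at $\theta$ has length $h\ge1$. By \eqref{eq:shortest}, the shortest arcs of a dominating structure are small.

\begin{lem}
\label{lem:sweep}
Any two structures $X_{\mc{T}},X_{\mc{T}'}$ are joined by a continuous path of dominating structures.
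\end{lem}

\begin{proof}
By Theorem \ref{thm:penner}, we may assume that $\mc{T}'$ is obtained from $\mc{T}$ by flipping an edge $e$ to an edge $e'$. Let $u_1,\dots,u_4$ be the values of $\lambda$ on the sides of the quadrilateral, in cyclic order, and put $U=u_1u_3+u_2u_4$. By \eqref{eq:ptolemy}, $\lambda(e)\le U/\lambda(e')$. Keep $\lambda_X=\lambda$ on the edges of $\mc{T}\cap\mc{T}'$, and let $\lambda_X(e)$ increase from $\lambda(e)$ to $U/\lambda(e')$. Since $\lambda_X(e)\lambda_X(e')=U$, this is a path from $X_{\mc{T}}$ to $X_{\mc{T}'}$ along which $\lambda_X\ge\lambda$ on both $e$ and $e'$.

Let $X$ be on this path. We prove $\lambda_X(p,q)\ge\lambda(p,q)$ by induction on the number of lifts of edges of $\mc{T}\cap\mc{T}'$ that the geodesic $pq$ crosses. If there are none, then $pq$ is a lift of an edge of $\mc{T}$ or $\mc{T}'$, and we are done. Otherwise let $rs$ be one of them. A lifted edge that crosses a side of the quadrilateral $prqs$ cannot cross $rs$, so it crosses $pq$. Hence each side has fewer crossings than $pq$, and
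\begin{align*}
\lambda(p,q)\lambda(r,s)&\le\lambda(p,r)\lambda(q,s)+\lambda(p,s)\lambda(q,r)\\
&\le\lambda_X(p,r)\lambda_X(q,s)+\lambda_X(p,s)\lambda_X(q,r)=\lambda_X(p,q)\lambda_X(r,s).
\end{align*}
As $\lambda_X(r,s)=\lambda(r,s)$, the induction is complete.

Finally, some edge of $\mc{T}\cap\mc{T}'$ ends at $\theta$. Let $pq$ be a lift of it with $p$ fixed by $\theta$. By \eqref{eq:horocycle},
\[
h\,\lambda(p,q)^2=\lambda_X(q,\theta q)\ge\lambda(q,\theta q)=\lambda(p,q)^2,
\]
so $h\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:area}}
Extend $\eta^\pm$ to ideal triangulations $\mc{T}^\pm$. Join $X_{\mc{T}^-}$ to $X_{\mc{T}^+}$ by a path $(X_t)_{t\in[0,1]}$ of dominating structures, and let $\xi^\pm$ be a shortest arc of $X_{\mc{T}^\pm}$.

For a small arc $\xi$, the set of $t$ such that $\xi$ is a shortest arc of $X_t$ is closed. These sets cover $[0,1]$, and by Lemma \ref{lem:count} there are finitely many of them. If two of them meet, the corresponding arcs are disjoint. As $[0,1]$ is connected, $\xi^-$ and $\xi^+$ are joined by a chain of distinct small arcs in which consecutive arcs are disjoint. Hence
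\[
d_Y(\xi^-,\xi^+)\le6\cdot2000\,\chi_Y^4A_\gamma.
\]

On $X_{\mc{T}^\pm}$ all $\lambda$-lengths are at least 1. So the decorating horocycles bound embedded cusp neighborhoods with disjoint interiors, and their total length is at most $K$. The segment of $\eta^\pm$ between them has length at most $2\Lambda$. Each curve of $\pi_Y(\eta^\pm)$ thus has length at most $4\Lambda+K$, and Lemma \ref{lem:collar} gives $d_Y(\eta^\pm,\xi^\pm)\le\Delta(4\Lambda+K)$. The triangle inequality finishes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $M$ be as in Lemma \ref{lem:drilled}. We set
\[
L=4\pi\chi_S,\qquad\Lambda=3\cdot10^{33}\chi_S^{18},\qquad\Delta_0=\Delta(4\Lambda+K).
\]
Then $6\le\Delta_0\le234+38\log_2\chi_S\le400\log\chi_S$.

\subsection{From ends to moderate-length arcs}

\begin{lem}
\label{lem:arcs}
There are arcs $\eta^\pm$ of $Y$ with $\log\lambda(\eta^\pm)\le\Lambda$ and $d_Y(\eta^\pm,\nu^\pm)\le\Delta_0+12$.
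\end{lem}

\begin{proof}
Fix a sign and drop it from the notation. We first find a curve $\alpha\subset S$ of $\rho$-translation length at most $L$ such that $\pi_Y(\alpha)$ meets $\pi_Y(\nu)$. This implies $d_Y(\alpha,\nu)\le12$.

If a closed leaf of $\nu$ meets $Y$ essentially, take it as $\alpha$. It is either parabolic or a Bers curve, and (E1) applies to the latter. Otherwise $Y$ meets an ending lamination $\omega\subset\nu$, filling a subsurface $W$. If $\omega$ did not cross $\partial Y$, we would have $W\subset Y$. The curves of $\partial W$ are parabolic in $Q$, so they would be non-peripheral in $Y$, and we would be in the previous case. So $\omega$ crosses $\partial Y$. Every curve far enough along the sequence in (E2) contains an arc isotopic to one of $\omega\cap Y$, and we take such a curve as $\alpha$.

It remains to find $\eta$ with $\log\lambda(\eta)\le\Lambda$ and $d_Y(\eta,\alpha)\le\Delta_0$.
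\begin{itemize}
\item If $\alpha$ crosses $\gamma_Y$, take the arc given by Theorem \ref{thm:eff}. Then $d_Y(\eta,\alpha)\le6$.
\item If $\alpha\subset Y$ is loxodromic, take a shortest arc for a pleated map of ${\rm int}(Y)$ realizing $\alpha$. Then $\lambda(\eta)\le K$ by \eqref{eq:pleated}, and $d_Y(\eta,\alpha)\le\Delta(L)\le\Delta_0$ by Lemma \ref{lem:collar}.
\item If $\alpha\subset Y$ is parabolic, choose a component of ${\rm int}(Y)-\alpha$ containing a puncture of $Y$, and take a shortest arc at that puncture for any pleated map of this component. Then $\lambda(\eta)\le K$ by \eqref{eq:pleated}, and $\eta$ is disjoint from $\alpha$, so $d_Y(\eta,\alpha)\le6$.\qedhere
\end{itemize}
\end{proof}

\subsection{The cusp area step}
Put $D=d_Y(\nu^-,\nu^+)-b\log\chi_S$. We have $4\Delta_0+24\le b\log\chi_S$. So Lemma \ref{lem:arcs} and Theorem \ref{thm:area} give, for every component $\gamma$ of $\gamma_Y$,
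\begin{equation}
\label{eq:area}
|\mu_\gamma|\ge A_\gamma\ge\frac{D}{12000\,\chi_Y^4}.
\end{equation}

\subsection{The hyperbolic Dehn filling step}
The {\em normalized length} of the meridian of $\gamma$ is $L_\gamma=|\mu_\gamma|/\sqrt{A_\gamma}$. For a hyperbolic manifold $Z$, let $Z^{\ge\delta}$ be the set of points that lie on no essential loop shorter than $\delta$. The following is the filling theorem of Futer, Purcell, and Schleimer, with their parameters set to $\ep=1/10$ and $J=2$ and their threshold rounded up.

\begin{thm}[{\cite[Theorem 1.3]{FPS}}]
\label{thm:filling}
Let $\Sigma$ be a link in a tame 3-manifold, and let $M$ be a hyperbolic structure on its complement. Suppose that $\big(\sum_{\gamma\subset\Sigma}L_\gamma^{-2}\big)^{-1}\ge2\cdot10^{10}$. Then the ambient manifold has a hyperbolic structure $Q'$, with the same end invariants as $M$, in which $\Sigma$ is a geodesic link. Moreover, there is a 2-bilipschitz inclusion $(Q')^{\ge1/10}\to M^{\ge1/12}$.
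\end{thm}

The inclusion is the natural one, coming from $Q'-\Sigma\cong M$. In particular, $\Sigma$ lies in the thin part of $Q'$, and meridians are sent to meridians.

Take $\Sigma=\gamma_Y\times\{0\}$, and assume as in Theorem \ref{thm:main} that $D\ge a\chi_Y^5$. Since $L_\gamma^2\ge A_\gamma$ and $\Sigma$ has at most $2\chi_Y$ components, \eqref{eq:area} gives
\[
\Big(\sum_{\gamma\subset\Sigma}L_\gamma^{-2}\Big)^{-1}\ge\frac{D}{24000\,\chi_Y^5}\ge2\cdot10^{10}.
\]
So Theorem \ref{thm:filling} yields a structure $Q'$ on $S\times\mb{R}$ with end invariants $\nu^-,\nu^+$. By Theorem \ref{thm:ends} there is an isometry $Q'\to Q$ homotopic to the identity. It preserves the two ends, so it is isotopic to the identity \cite{Wal}. Hence $\gamma_Y\times\{0\}$ is isotopic to a geodesic link in $Q$.

\subsection{The length bound}
Let $\gamma$ be a component of this link, let $\ell$ be its length, and let $r$ be the radius of the component of the $1/10$-thin part around it. A point on the boundary of this tube is moved by $1/10$ by some nontrivial power of $\gamma$. By the displacement formula for loxodromic isometries, $\sinh(\ell/2)\cosh r\le\sinh(1/20)$. A meridian circle on the boundary of the tube therefore has length
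\[
2\pi\sinh r\le\frac{4\pi\sinh(1/20)}{\ell}.
\]

Its image in $M^{\ge1/12}$ is at most twice as long. In the coordinates of Definition \ref{dfn:area}, the image lifts to a path from a point to its translate by $\mu_\gamma$. This path stays in $\{t\le12\}$, because $z\mapsto z+1$ moves every higher point by less than $1/12$. Its length is thus at least $|\mu_\gamma|/12$. Comparing the two estimates,
\[
\ell\le\frac{96\pi\sinh(1/20)}{|\mu_\gamma|}\le\frac{16}{|\mu_\gamma|}.
\]
Finally, we sum over the at most $2\chi_Y$ components of $\partial Y$ and use \eqref{eq:area}:
\[
\ell_Q(\partial Y)\le2\chi_Y\cdot\frac{16\cdot12000\,\chi_Y^4}{D}\le\frac{c\,\chi_Y^5}{d_Y(\nu^-,\nu^+)-b\log\chi_S}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
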